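\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lf}{\mathrm{left}}
\newcommand{\rt}{\mathrm{right}}

\title[Optimal tori are Delaunay]{A short proof that energy-minimizing toroidal graphs are weighted Delaunay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam proved that a weighted graph drawn on a Euclidean torus of unit area has least Dirichlet energy exactly when the drawing and the weights come, up to scale, from a weighted Delaunay decomposition. We give a short and self-contained proof. A sum of squares identifies the minimizer, Green's formula gives the periods of its conjugate, and the Delaunay vertex weights are the primitive of one closed 1-form on the torus.
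\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E,F)$ be a cell decomposition of an oriented torus $S$, with edge weights $c:E\to\R_{>0}$, and let $\tilde G=(\tilde V,\tilde E,\tilde F)$ be its universal cover. Every face is to have at least three edges, and $G$ is to be \emph{essentially 3-connected}, meaning that the graph $(\tilde V,\tilde E)$ is 3-connected. Fix positively oriented generators $\gamma_1,\gamma_2$ of the deck group. For $\tau$ in the upper half plane, $S_\tau$ is the Euclidean torus of unit area for which they act on $\mathbb C=\R^2$ as the translations by
\begin{equation}\label{eq:normal}
1/\sqrt{\Imag\tau}\qquad\text{and}\qquad \tau/\sqrt{\Imag\tau}.
\end{equation}
We identify a straight-line map of the graph to $S_\tau$, in the given homotopy class, with its lift $h:\tilde V\to\R^2$, which has the periods \eqref{eq:normal}. We write $dh_{ij}=h_j-h_i$, and $J$ for the counterclockwise quarter turn. The theorem to be proved links the following three notions.\medskip

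\noindent\textbf{Least energy.} The Dirichlet energy of $h$ is
\[
D_c(h)=\frac12\sum_{ij\in E}c_{ij}\,|dh_{ij}|^2 .
\]
For fixed $\tau$ it is minimized by the harmonic map $h_\tau$. We shall minimize over all pairs $(\tau,h)$. Uniqueness of a map is always understood up to translation.\medskip

\noindent\textbf{Reciprocal diagrams.} A harmonic map $h$ has a \emph{conjugate} $h^*:\tilde F\to\R^2$, given by
\begin{equation}\label{eq:conj}
h^*_{\lf(ij)}-h^*_{\rt(ij)}=c_{ij}\,J\,dh_{ij},
\end{equation}
where $\lf(ij)$ and $\rt(ij)$ are the faces beside the oriented edge $ij$. As in \cite{Lam}, the conjugate of $h_\tau$ \emph{projects to $kS_\tau$} if its periods along $\gamma_1,\gamma_2$ are $k$ times those of $h_\tau$.\medskip

\noindent\textbf{Weighted Delaunay decompositions.} Given vertex weights $w:V\to\R$, the \emph{power} of a vertex $i\in\tilde V$ at a point $p$ is $|h_i-p|^2-w_i$. An embedding $h$ with strictly convex faces is a \emph{weighted Delaunay decomposition} if, for some $w$, each face $\phi\in\tilde F$ has a point $h^\dagger_\phi$ at which the vertices of least power are exactly the vertices of $\phi$. These points are the vertices of the dual Voronoi diagram. They are determined by $h$ and $w$, so $h^\dagger$ has the same periods as $h$. The \emph{canonical edge weight} $c^\dagger$ is defined by
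\begin{equation}\label{eq:can}
h^\dagger_{\lf(ij)}-h^\dagger_{\rt(ij)}=c^\dagger_{ij}\,J\,dh_{ij}.
\end{equation}

\begin{theorem}[Lam \cite{Lam}]\label{thm:main}
For $\tau$ in the upper half plane and $k>0$, the following are equivalent.
\begin{enumerate}[(i)]
\item The pair $(\tau,h_\tau)$ is the unique minimizer of the energy, and its energy is $k$.
\item The conjugate of $h_\tau$ projects to $kS_\tau$.
\item The map $h_\tau$ is a weighted Delaunay decomposition with $c=k\,c^\dagger$.
\end{enumerate}
They hold for exactly one pair $(\tau,k)=(\tau_c,k_c)$.
\end{theorem}

The proof goes through the $2\times2$ matrix
\[
T_h=\sum_{ij\in E}c_{ij}\,dh_{ij}\,dh_{ij}^{\top}.
\]
Section~\ref{sec:tension} shows that each of (i) and (ii) says $T_{h_\tau}=kI$, and Section~\ref{sec:proof} passes from (ii) to (iii). The latter step needs the classical fact that harmonic maps are embeddings with convex faces. This fact is quoted in \cite{Lam,EL}. We prove it in Section~\ref{sec:convex}, which a reader who grants it can skip. Lam's determinant formula for $k_c$ and his extension to signed weights follow in a few lines each (Sections~\ref{sec:det} and~\ref{sec:sign}).

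\subsection{Related work}

The proof in \cite{Lam} uses the discrete Riemann bilinear identity to put the response matrix of harmonic 1-forms in a normal form. It then computes the energy and the conjugate periods as functions of $\tau$. For (ii)$\Rightarrow$(iii) it appeals to Erickson and Lin \cite[Theorem 4.4]{EL}. A hyperbolic analogue is proved in \cite{LamHyp}.

A second proof can be assembled from earlier results, and it is the closest to ours. The characterization of minimizers by $T_h=kI$ belongs to Kotani and Sunada's theory of standard realizations \cite{KS}; see also \cite[Theorem 3.3]{KY}, where $T_h$ is called the \emph{tension tensor}. Proposition~\ref{prop:min} is its two-dimensional case. The statements of Propositions~\ref{prop:periods} and~\ref{prop:delaunay} are due to Erickson and Lin \cite[Sections 5 and 4]{EL}; see \cite{Lin} for signed weights. They derive the first from the homology of circulations and cocirculations. For the second they build the Maxwell lifting of the universal cover, read off vertex weights there, and compute with the lifting to make those weights periodic.

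The simplification offered here lies in these two steps. In both we subtract a linear image of $h$ from its conjugate at the outset, so that everything is defined on the torus. The period formula then comes from one application of Green's formula, in the manner of the mean stress formula of mechanics. Periodicity of the vertex weights becomes the vanishing of the two periods of a closed 1-form. The response matrix, the cocirculations and the lifting are not needed. The concluding walk along a segment is Delaunay's local-to-global argument \cite{Del}.

The embedding theorem is the toroidal form of Tutte's theorem \cite{Tutte}, proved in \cite{CdV} for triangulations and in \cite{DF,GGT,Lov} more generally. Section~\ref{sec:convex} adapts to periodic graphs the planar argument of Tutte and Geelen \cite{Gee}, as presented by Spielman \cite{Spi}.

\section{Realizations and their periods}\label{sec:real}

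Call a map $h$ from $\tilde V$ or $\tilde F$ to $\R^2$ \emph{equivariant} if $h\circ\gamma_1-h$ and $h\circ\gamma_2-h$ are constant. These two periods are the columns of a matrix $P_h$. A \emph{realization} is an equivariant map $h:\tilde V\to\R^2$ with $\det P_h=1$. Exactly one rotation brings its periods to the form \eqref{eq:normal}. Thus the pairs $(\tau,h)$ are the realizations modulo rotation.

A realization is \emph{harmonic} if $\sum_j c_{ij}\,dh_{ij}=0$ at every vertex $i$. By summation by parts, this says that $dh$ is orthogonal to $du$ for every $u:V\to\R^2$, in the inner product weighted by $c$. Hence
\begin{equation}\label{eq:pyth}
D_c(h+u)=D_c(h)+D_c(u)\qquad\text{for harmonic $h$ and all $u:V\to\R^2$.}
\end{equation}
A harmonic realization with given periods exists by orthogonal projection. It is unique by \eqref{eq:pyth}, since $D_c(u)>0$ unless $u$ is constant. Harmonicity also says that the increments \eqref{eq:conj} sum to zero around each vertex, so $h^*$ exists. It is equivariant because its increments are invariant under deck transformations.

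Let $a_\phi$ be the signed area enclosed by the closed polygon $h(\partial\phi)$. Any realization extends over the faces to a map from $S$ to $\R^2/P_h\mathbb Z^2$. This map has degree one, as it takes $\gamma_1,\gamma_2$ to a positively oriented basis of the lattice. Integrating the area form gives
\begin{equation}\label{eq:area}
\sum_{\phi\in F}a_\phi=1 .
\end{equation}

\section{The tension tensor}\label{sec:tension}

Note that $D_c(h)=\frac12\tr T_h$. If $h$ is a harmonic realization and $\det A=1$, then $Ah$ is a harmonic realization and $T_{Ah}=AT_hA^{\top}$.

\begin{proposition}\label{prop:min}
There is a harmonic realization $h$ with $T_h=kI$ for some $k>0$. Any such $h$ has energy $k$ and is the only minimizer of $D_c$ up to rotation and translation.
\end{proposition}

\begin{proof}
Let $h_0$ be any harmonic realization. Its edge vectors span the plane, so $T_{h_0}$ is positive definite. Take
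\begin{equation}\label{eq:opt}
k=\sqrt{\det T_{h_0}},\qquad h=\sqrt{k}\;T_{h_0}^{-1/2}\,h_0 .
\end{equation}

Now let $h$ be any harmonic realization with $T_h=kI$. Every realization $g$ can be written as $Ah+u$, where $A=P_gP_h^{-1}$ has determinant one and $u$ is a function on $V$. By \eqref{eq:pyth},
\begin{align*}
D_c(g)&=\frac k2\tr(AA^{\top})+D_c(u)\\
&=k+\frac k2\big((A_{11}-A_{22})^2+(A_{12}+A_{21})^2\big)+D_c(u).
\end{align*}
This is at least $k$, with equality exactly when $A$ is a rotation and $u$ is constant.
\end{proof}

\begin{proposition}\label{prop:periods}
Every harmonic realization $h$ satisfies $P_{h^*}=JT_hJ^{-1}P_h$.
\end{proposition}

\begin{proof}
Put $B=P_{h^*}P_h^{-1}$. Along the polygon $h(\partial\phi)$ we have $\oint dx=0$ and, by Green's formula, $\oint x\,dx^{\top}=-a_\phi J$. Thus
\[
\oint_{h(\partial\phi)}(h^*_\phi-Bx)\,dx^{\top}=a_\phi\,BJ .
\]
By the choice of $B$, the integrand is invariant under deck transformations, so we may sum over $\phi\in F$ and collect terms by edges of the torus. Each edge is traversed once in each direction. The terms in $Bx$ cancel, and the edge $ij$ contributes
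\[
(h^*_{\lf(ij)}-h^*_{\rt(ij)})\,dh_{ij}^{\top}=c_{ij}\,J\,dh_{ij}\,dh_{ij}^{\top}.
\]
With \eqref{eq:area}, the sum reads $JT_h=BJ$.
\end{proof}

\section{Convexity of the faces}\label{sec:convex}

Throughout this section $h$ is a harmonic realization. The plane graph $\tilde G$ is simple and its faces are bounded by cycles. Indeed, a loop, a double edge or a vertex repeated on a face would give a face with fewer than three edges or a separating set of at most two vertices.

\begin{proposition}\label{prop:half}
Let $\ell$ be a nonconstant affine function on $\R^2$. Put $u=\ell\circ h$ and $V^\pm=\{i\in\tilde V:\pm u_i>0\}$. Then $V^+$ and $V^-$ induce nonempty connected subgraphs, and every vertex with $u_i=0$ has a neighbor in each of them.
\end{proposition}

\begin{proof}
Think of $u$ as height. Since $P_h$ is invertible, some deck transformation $\gamma$ raises $u$ by a positive constant. In particular $V^\pm\neq\emptyset$. By harmonicity, a vertex has a higher neighbor if and only if it has a lower one. So from any vertex we can walk along level edges and then step up. The increments of $u$ along edges take finitely many values, so by repeating this we climb arbitrarily high without descending.

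As $V$ is finite, there is an $R$ such that every vertex $i$ is joined to $\gamma i$ by a path on which $u\ge u_i-R$. Given two vertices of $V^+$, climb from them to vertices $i,j$ higher than $R$. These are joined within $V^+$ to $\gamma^ni$ and $\gamma^nj$ for all $n\geq0$. For large $n$, the map $\gamma^n$ carries a fixed path from $i$ to $j$ into $V^+$. Hence $V^+$ is connected, and likewise $V^-$.

If the last assertion fails, then $u$ vanishes at some vertex and at all its neighbors. Let $Z$ be a connected component of the set of such vertices. A vertex outside $Z$ and adjacent to $Z$ has height zero and a neighbor of nonzero height, so it has neighbors in both $V^+$ and $V^-$. These vertices separate $Z$ from $V^+$, so there are at least three of them. Contracting $Z$, $V^+$ and $V^-$ gives a $K_{3,3}$ minor in a planar graph, which is impossible.
\end{proof}

\begin{proposition}\label{prop:tutte}
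The map $h$ is an orientation-preserving embedding with strictly convex faces.
\end{proposition}

\begin{proof}
Let $ij\in\tilde E$, and let $s$ and $t$ be vertices other than $i,j$ of its left and right face respectively. Take any line $\{\ell=0\}$ through $h_i$ and $h_j$, and put $u=\ell\circ h$. We claim that $u_su_t<0$. If not, we may assume $u_s,u_t\ge0$. By Proposition~\ref{prop:half}, there is a path from $s$ to $t$ whose inner vertices lie in $V^+$, and a cycle through the edge $ij$ whose other vertices lie in $V^-$. They are disjoint. But the cycle separates the two faces at $ij$, and hence separates $s$ from $t$. This proves the claim.

It follows that $h_i\ne h_j$, since otherwise the line could be chosen through $h_s$. Moreover, each edge of a face has all other vertices of that face strictly on one side. So every face is drawn as a strictly convex polygon. Adjacent polygons lie on opposite sides of their common edge, so all have the same orientation, which is positive by \eqref{eq:area}.

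Extend $h$ to a map of tori taking each face homeomorphically to its polygon. This map is open: the two polygons at an edge lie on opposite sides of it, and the corners at a vertex follow one another counterclockwise until they close up. By compactness it is onto, and then by \eqref{eq:area} almost every point has just one preimage. If two points had the same image, disjoint neighborhoods of them would cover a common open set. So the map is a homeomorphism.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to find the vertex weights.

\begin{proposition}\label{prop:delaunay}
A harmonic realization $h$ with $P_{h^*}=kP_h$ and $k>0$ is a weighted Delaunay decomposition. Its Voronoi diagram is a translate of $h^*/k$.
\end{proposition}

\begin{proof}
Put $p=h^*/k$. For an edge $ij$ of a face $\phi$, define
\[
\omega_{ij}=|h_j-p_\phi|^2-|h_i-p_\phi|^2 .
\]
Both faces at $ij$ give the same value, because $p_{\lf(ij)}-p_{\rt(ij)}$ is perpendicular to $dh_{ij}$. The values sum to zero around each face. They are invariant under deck transformations, because $P_p=P_h$. So $\omega$ is a closed 1-form on the torus. Translating $p$ by a vector $b$ changes $\omega$ by $-2\langle b,dh\rangle$, and hence changes its pair of periods by $-2P_h^{\top}b$. Choose $b$ so that both periods vanish. Then $\omega=dw$ for some $w:V\to\R$. In other words, all vertices of a face $\phi$ have the same power $r_\phi$ at $p_\phi$.

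Fix $v\in\tilde V$, and consider the excess power
\[
e(\phi)=|h_v-p_\phi|^2-w_v-r_\phi .
\]
It is zero for the faces at $v$, and we must show that it is positive for all others. For both faces at an edge $ij$ we have $r_\phi=|h_i-p_\phi|^2-w_i$, so by \eqref{eq:conj}
\[
e(\rt(ij))-e(\lf(ij))=\frac{2c_{ij}}{k}\,\langle J\,dh_{ij},\,h_v-h_i\rangle .
\]
This is positive when $h_v$ lies to the left of the edge. Thus $e$ strictly increases whenever an edge is crossed going away from $h_v$. By Proposition~\ref{prop:tutte} the faces tile the plane. Join $h_v$ to an interior point of $\phi$ by a segment whose line contains no other vertex. The segment starts in a face at $v$, crosses edges only going away from $h_v$, and crosses at least one if $v\notin\phi$. In that case $e(\phi)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:min}, statement (i) holds for exactly one pair $(\tau,k)$ and is equivalent to $T_{h_\tau}=kI$. By Proposition~\ref{prop:periods}, so is (ii). Proposition~\ref{prop:delaunay} gives (ii)$\Rightarrow$(iii), since \eqref{eq:conj} and \eqref{eq:can} then yield $c=kc^\dagger$. Conversely, if (iii) holds, then $kh_\tau^\dagger$ satisfies \eqref{eq:conj} and its periods are $k$ times those of $h_\tau$. This is (ii).
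\end{proof}

\begin{remark}
The translation in Proposition~\ref{prop:delaunay} has a closed form. The functions $|x-h^\dagger_\phi|^2-r_\phi$ on the faces fit together to a continuous function on the torus, whose gradient must have mean zero. Hence $\sum_{\phi\in F}a_\phi(h^\dagger_\phi-m_\phi)=0$, where $m_\phi$ is the centroid of the face $\phi$.
\end{remark}

\section{Minimal energy as a determinant}\label{sec:det}

Orient the edges arbitrarily. Let $d$ be the $E\times V$ incidence matrix and $C$ the diagonal matrix of edge weights. Let $\tilde d=(d\;\;M)$, where the two columns of $M$ are closed 1-forms with periods $(1,0)$ and $(0,1)$. Write $\det_0$ for the determinant after deleting the row and column of a fixed vertex $o$.

\begin{theorem}[Lam \cite{Lam}]
We have $k_c^2=\det_0(\tilde d^{\top}C\tilde d)/\det_0(d^{\top}Cd)$.
\end{theorem}

\begin{proof}
Let $h_0$ be the harmonic realization with $P_{h_0}=I$, and let $X$ be the $E\times2$ matrix of its edge vectors. The columns of $X-M$ are exact, so they are combinations of the columns of $d$ other than that of $o$. Replacing $M$ by $X$ therefore does not change the numerator. Now $d^{\top}CX=0$ by harmonicity, and $X^{\top}CX=T_{h_0}$. So the quotient is $\det T_{h_0}$, which is $k_c^2$ by \eqref{eq:opt}.
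\end{proof}

\begin{example}
The one-vertex triangulation of the square torus with edge vectors $(1,0),(1,1),(0,1)$ is harmonic for all weights $c_1,c_2,c_3$. Here
\[
T_{h_0}=\begin{pmatrix}c_1+c_2&c_2\\c_2&c_2+c_3\end{pmatrix},
\]
so $k_c^2=c_1c_2+c_2c_3+c_3c_1$, in agreement with \cite{Lam}.
\end{example}

\section{Signed weights}\label{sec:sign}

Sections~\ref{sec:real}, \ref{sec:tension} and~\ref{sec:det} do not use 3-connectivity. They use $c>0$ only through the inequality $\sum c_{ij}\omega_{ij}^2>0$ for nonzero closed 1-forms $\omega$, applied to exact forms and to the forms $\langle\xi,dh\rangle$ with $\xi\in\R^2$. Therefore the existence and uniqueness of the minimizer, the equivalence of (i) and (ii), and the formula for $k_c$ hold for every cell decomposition of the torus and all real weights satisfying this inequality. This recovers the extension in \cite[Section 7]{Lam}.

\end{document}
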